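\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{exam}[thm]{Example}
\newtheorem{step}{Step}
\newtheorem{sstep}{Step}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\wC}{\widehat{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gl}{Gl}
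\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\title[Stability conditions and blow-ups of surfaces]{Stability conditions and blow-ups of projective surfaces: a short proof of Toda's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toda's theorem that the smooth blow-downs of a
projective surface are moduli spaces of Bridgeland stable objects, related
to one another by wall-crossing. The chambers are built by gluing one
exceptional object at a time, and the walls are crossed by means of a
linear estimate coming from a Koszul complex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A smooth projective variety $X$ is the moduli space of its own skyscraper
sheaves. In~\cite{Tod13}, Toda asked whether its birational models can be
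recovered by changing the notion of stability.

\begin{question}\label{quest}
Do the varieties in a minimal model program (MMP) of $X$ arise as moduli
spaces of Bridgeland stable objects on $X$, with the steps of the program
given by wall-crossing?
\end{question}

He gave a positive answer for surfaces in~\cite{Tod14}. The purpose of this
paper is to prove his theorem in a simpler way.

\subsection{Bridgeland stability}
Let $X$ be a smooth projective surface, and let $\Stab(X)$ be the manifold
of numerical stability conditions on $X$ with the support
property~\cite{Bri07}. A class $\omega\in\NS(X)_{\RR}$ defines the central
charge
\begin{align*}
Z_{\omega}=-\ch_2+\frac{\omega^2}{2}\ch_0+i\,\omega\cdot\ch_1 .
\end{align*}
We write $\Stab(X)_{\RR}$ for the space of pairs
$(\omega,\sigma)\in\NS(X)_{\RR}\times\Stab(X)$ such that $\sigma$ has
central charge $Z_\omega$, and we usually denote such a pair by $\sigma$.
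The projection
\begin{align*}
\Pi_{\RR}\colon\Stab(X)_{\RR}\to\NS(X)_{\RR}
\end{align*}
is a local homeomorphism. Let $\mM$ be Inaba's algebraic space~\cite{Ina}
of objects $E\in D^b(X)$ with $\Ext^{<0}(E,E)=0$ and $\Hom(E,E)=\CC$. We
denote by $\mM^{\sigma}([\oO_x])\subset\mM$ the subfunctor of
$\sigma$-stable objects of phase one having the Chern character of a point.

\subsection{Main result}
The following is the main theorem of~\cite{Tod14}.

\begin{thm}{\bf (Proposition~\ref{prop:adj}, Proposition~\ref{prop:moduli})}
\label{thm:main}
Let $X$ be a smooth projective complex surface. To every birational
morphism $f\colon X\to Y$ onto a smooth projective surface one can attach a
non-empty connected open subset $U(Y)\subset\Stab(X)_{\RR}$, in such a way
that the following hold.
\begin{itemize}
\item Whenever $f$ factors through the blow-up $Y'\to Y$ of a point, the
intersection $\overline{U}(Y)\cap\overline{U}(Y')$ is non-empty and has real
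codimension one in $\Stab(X)_{\RR}$.
\item For every $\sigma\in U(Y)$, the functor $\mM^{\sigma}([\oO_x])$ is an
open algebraic subspace of $\mM$, isomorphic to $Y$.
\end{itemize}
\end{thm}

The proof of Proposition~\ref{prop:adj} gives a path from $U(Y')$ to $U(Y)$
which leaves their union at just one point. Concatenating such paths, we
recover the answer to Question~\ref{quest}.

\begin{cor}
Let $X=X_1\to\cdots\to X_N$ be a sequence of contractions of $(-1)$-curves.
There are a path $\{\sigma_t\}_{0<t<1}$ in $\Stab(X)_{\RR}$ and numbers
$0=t_0<\cdots<t_N=1$ with $\mM^{\sigma_t}([\oO_x])\cong X_j$ for
$t_{j-1}<t<t_j$.
\end{cor}

\subsection{Technical ingredients}
The proof in~\cite{Tod14} has three substantial parts. It constructs a heart
with explicit generators on the kernel of $f_!$. It uses perverse coherent
sheaves, and a Bogomolov--Gieseker type inequality from~\cite{Tod13}, at the
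boundary of the ample cone. Finally it extends the construction to
irrational classes by limit arguments. None of these is needed here.

First, we allow the heart to be $\pP((\theta-1,\theta])$ for any $\theta$.
Then \emph{every} stability condition lifts to the blow-up of a point $p$,
once the exceptional curve is given a phase larger than all the phases of
$\oO_p$. This statement can be iterated, so infinitely near points require
no extra work. It applies to irrational classes directly, and its continuity
follows from a formal rigidity lemma.

Second, we never construct a heart on the wall. We approach the wall from
the glued side, and show that Bridgeland's deformation theorem carries us
across it. What has to be bounded is the single integer $c_1(E)\cdot C$,
where $E$ is stable and $C$ is the exceptional curve. For small phases the
bound is trivial. For the other phases it follows, at large volume, from
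the Koszul complex of two curves through $p$.

From the theory of stability conditions on surfaces we use only the standard
theorem on \emph{ample} classes (Theorem~\ref{thm:AB}), which is the case
$f=\mathrm{id}$. No result of~\cite{Tod13} or~\cite{Tod14} is assumed. In
particular, the case of one blow-up is proved here too.

\subsection{Relation to existing works}
Our chambers have the same images in $\NS(X)_{\RR}$ as Toda's. From
\cite{Tod14} we also take the idea of adjoining $\oO_C[-1]$ to a pulled-back
heart, the sector argument for the support property, and the identification
of the stable objects with the $f^*\oO_y$. Toda locates an entire facet in
$\overline{U}(Y)\cap\overline{U}(Y')$. We locate an open part of that facet,
which is what Theorem~\ref{thm:main} requires.

Gluing of stability conditions is due to Collins--Polishchuk~\cite{CP}, and
its support property is treated in general by
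Evangelatos--Haiden~\cite{EH}. The existence and continuity statements in
Proposition~\ref{prop:glue} are instances of their results. We include a
direct proof, in which the Harder--Narasimhan property is obtained as in
Bayer's paper~\cite{Bay}. For one blow-up, Karube~\cite{Kar} studies the
glued region and its boundary with the geometric chamber, and
Bertram--Martinez~\cite{BeMa} realize the contraction by a wall-crossing for
ideal sheaves of points. The works~\cite{TX}, \cite{Vil} construct
stability conditions on the boundary of the ample cone for other
contractions.

Li~\cite{Li} combines resolutions by line bundles with the fact that
twisting moves phases only slightly at large volume, in order to restrict
stability conditions to subvarieties. Lemmas~\ref{lem:twist}
and~\ref{lem:koszul} use the same principle. Lemma~\ref{lem:geom} is a
variant of~\cite[Lemma~10.1]{Bri08}; Vilches~\cite{Vil} remarks that one
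stable point should suffice in arguments of this kind. The contributions of
this paper are the iteration with a moving heart and the treatment of the
wall in Section~\ref{sec:tech}.

\subsection{Plan of the paper}
Section~\ref{sec:back} states the results we quote.
Section~\ref{sec:glue} lifts stability conditions along birational
morphisms. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from a
statement on one blow-up, whose proof occupies Section~\ref{sec:tech}.

\subsection{Notation and convention}
Surfaces are smooth and projective over $\CC$. We write $D^b(X)$ for the
bounded derived category of coherent sheaves, $N(X)$ for its numerical
Grothendieck group, and $A(X)\subset\NS(X)_{\RR}$ for the ample cone. The
functors $f^*$, $f_*$ and $\otimes$ are derived, and $f_!$ is the left
adjoint of $f^*$. Angle brackets denote extension closure.

\section{Background}\label{sec:back}

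\subsection{Bridgeland stability conditions}
We describe a stability condition $\sigma=(Z,\pP)$ by its central charge and
either its slicing or its heart $\pP((0,1])$, as in~\cite{Bri07}. The
\emph{support property} says that $\lVert E\rVert/\lvert Z(E)\rvert$ is
bounded on semistable objects, for a norm on $N(X)_{\RR}$. It implies that
every semistable object is a finite extension of stable ones. The extreme
Harder--Narasimhan (HN) phases of $E\ne0$ are denoted by
$\phi^{\pm}_\sigma(E)$, and
\begin{align*}
d(\sigma,\sigma')=\sup_{E\neq0,\ \pm}
\lvert\phi^{\pm}_\sigma(E)-\phi^{\pm}_{\sigma'}(E)\rvert .
\end{align*}
The topology of $\Stab(X)$ is that of convergence of central charges
together with convergence for $d$.

\begin{thm}\label{thm:def}
\emph{(\cite[Theorem~7.1]{Bri07}, \cite[Theorem~2.4]{Bri08},
\cite{BM}, \cite{Bay})}

(i) The space $\Stab(X)$ is Hausdorff, and $(Z,\pP)\mapsto Z$ is a local
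homeomorphism to $\Hom(N(X),\CC)$. Stability of a given object is an open
condition.

(ii) For $\sigma=(Z,\pP)\in\Stab(X)$ and $0<\epsilon<1/8$, consider the
convex open set
\begin{align*}
B_\epsilon(\sigma)=\left\{W : \sup_{E\ \sigma\text{-stable}}
\frac{\lvert W(E)-Z(E)\rvert}{\lvert Z(E)\rvert}<\sin\pi\epsilon\right\}.
\end{align*}
There is a continuous section $s\colon B_\epsilon(\sigma)\to\Stab(X)$ with
$s(Z)=\sigma$ and $d(s(W),\sigma)<\epsilon$ for all $W$.
\end{thm}

By (i), two continuous families in $\Stab(X)$ over a connected base coincide
if they have the same central charges and agree at one point. We refer to
this as \emph{unique lifting}.

The next rigidity lemma is known (cf.~\cite[Proposition~4.2]{CP},
\cite[Lemma~4.7]{FLZ}). We recall its proof.

\begin{lem}\label{lem:rigid}
Let $(Z,\pP)$ and $(Z,\qQ)$ be stability conditions with the same central
charge. If $\pP((0,1])\subset\qQ((-1,2])$, then $\pP=\qQ$.
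\end{lem}
\begin{proof}
The hypothesis says that $\pP(>0)\subset\qQ(>-1)$ and
$\pP(\le1)\subset\qQ(\le2)$. Taking orthogonals and shifting gives the same
inclusions with $\pP$ and $\qQ$ exchanged. For $E\in\pP((0,1])$, take the
triangle $F\to E\to G$ with $F\in\qQ((1,2])$ and $G\in\qQ(\le1)$. Then
$F\in\pP(>0)$. Also $F\in\pP(\le1)$, since $E$ and $G[-1]$ lie in
$\pP(\le1)$. So $F$ lies in the heart of $\pP$ and $F[-1]$ in the heart of
$\qQ$. Considering $Z(F)$, we get $F=0$. Hence $\pP(\le1)\subset\qQ(\le1)$,
and equality holds by symmetry. Thus the hearts agree.
\end{proof}

\subsection{Stability conditions on projective surfaces}
Let $Y$ be a surface, $H\in A(Y)$ and $B\in\NS(Y)_{\RR}$. Let $\tT$ be the
extension closure of the torsion sheaves and the $\mu_H$-semistable sheaves
of slope $>H\cdot B$. Let $\fF$ be that of the torsion free
$\mu_H$-semistable sheaves of slope $\le H\cdot B$. Put
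\begin{align*}
\aA_{H,B}=\langle\fF[1],\tT\rangle,\qquad
\sigma_{H,B}=\Big(-\int_Ye^{-B-iH}\ch,\ \aA_{H,B}\Big).
\end{align*}

\begin{thm}\label{thm:AB}
\emph{(\cite{Bri08}, \cite{AB}; see \cite[Theorems~6.10, 6.13]{MS})}
The pair $\sigma_{H,B}$ is a point of $\Stab(Y)$ which depends continuously
on $(H,B)$. Every $\oO_y$ is $\sigma_{H,B}$-stable of phase one. Every
$\sigma_{H,0}$-semistable object satisfies
$(H\cdot\ch_1)^2\ge2H^2\ch_0\ch_2$.
\end{thm}

For $H\in\NS(Y)_{\RR}$ and $\alpha>0$ we write
\begin{align*}
Z_{H,\alpha}=-\ch_2+\alpha\ch_0+i\,H\cdot\ch_1 .
\end{align*}
If $H$ is ample, we set $\tau_{H,\alpha}=(Z_{H,\alpha},\aA_{H,0})$. This is
$\sigma_{rH,0}$, for $r=\sqrt{2\alpha/H^2}$, with the imaginary part of the
central charge divided by $r$. So $\tau_{H,\alpha}$ is a continuous family
in $\Stab(Y)$ for which all the $\oO_y$ are stable of phase one.

\subsection{Gluing t-structures}
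Let $h\colon Y'\to Y$ be the blow-up of a point $p$, with exceptional curve
$C$, and put $S=\oO_C[-1]$. By~\cite{Orl}, the functor $h^*$ is fully
faithful, $S$ is exceptional, $\Hom(S,h^*D^b(Y))=0$, and $h^*D^b(Y)$ and $S$
generate $D^b(Y')$. In particular $N(Y')=h^*N(Y)\oplus\mathbb{Z}[S]$. We
have $h_*\oO_C=\oO_p$, and for $x\in C$ there are triangles
\begin{align}\label{tri}
S\to\oO_C(-1)[1]\to h^*\oO_p,\qquad
\oO_C\to\oO_x\to\oO_C(-1)[1].
\end{align}
The following is the gluing lemma for t-structures~\cite[Lemma~2.1]{CP},
applied to this semiorthogonal decomposition.

\begin{lem}\label{lem:heart}
Let $\aA\subset D^b(Y)$ be the heart of a bounded t-structure such that
$\Hom(h^*\aA,S[l])=0$ for all $l\le0$. Then $\gG=\langle h^*\aA,S\rangle$ is
the heart of a bounded t-structure on $D^b(Y')$. Each $E\in\gG$ sits in an
exact sequence
\begin{align}\label{seq}
0\to S^{\oplus n}\to E\to h^*M\to0,\qquad
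M=h_!E\in\aA,\quad n=c_1(E)\cdot C,
\end{align}
whose outer terms are exact functors of $E$.
\end{lem}

It follows that $S$ is simple in $\gG$, and that $h^*\aA$ is closed under
subobjects and quotients in $\gG$.

\section{Construction of stability conditions}\label{sec:glue}

\subsection{Lifting along one blow-up}
We keep the notation $h$, $p$, $C$, $S$. A pair $w=(m,\psi)\in\RR_{>0}\times\RR$
will prescribe the mass and the phase of $\oO_C$.

\begin{prop}\label{prop:glue}
Let $\tau=(Z,\pP)\in\Stab(Y)$ and $w=(m,\psi)$ satisfy
$\psi>\phi^+_\tau(\oO_p)$. There is a unique
$\Gl_h(\tau,w)=(Z',\pP')\in\Stab(Y')$ such that
\begin{align}\label{char}
\begin{aligned}
&Z'\circ h^*=Z, && Z'(\oO_C)=me^{i\pi\psi},\\
&h^*\pP(\phi)\subset\pP'(\phi)\ \text{ for all }\phi,\quad && \oO_C\in\pP'(\psi).
\end{aligned}
\end{align}
It has the following properties.

(i) If $\phi^+_\tau(\oO_p)\le\theta<\psi\le\theta+1$, then
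\begin{align*}
\pP'((\theta-1,\theta])=\langle h^*\pP((\theta-1,\theta]),S\rangle .
\end{align*}

(ii) Its stable objects $E$ with $c_1(E)\cdot C=0$ are exactly the pull-backs
of $\tau$-stable objects.

(iii) We have $\phi^+(\oO_x)\le\psi$ for $x\in C$, and
$\phi^+(\oO_x)=\phi^+_\tau(\oO_{h(x)})$ for $x\notin C$.

(iv) The map $\Gl_h$ is continuous, and its domain is open.
\end{prop}

\begin{proof}
Call $\theta$ \emph{admissible} if it satisfies the inequalities in (i), and
fix such a $\theta$. Define $Z'$ by (\ref{char}). After rotating the central
charges and translating the phases, we may assume $\theta=1$. Put
$\aA=\pP((0,1])$. For $M\in\aA$ and $l\le0$ we have
\begin{align*}
\Hom(h^*M,S[l])=\Hom(M,\oO_p[l-1])=0,
\end{align*}
because $\phi^+_\tau(\oO_p)\le1$. So Lemma~\ref{lem:heart} gives a heart
$\gG$. As $Z'(S)$ has phase $\psi-1\in(0,1]$, the map $Z'$ is a stability
function on $\gG$.

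\begin{step}
The Harder--Narasimhan property.
\end{step}
Fix $0\ne E\in\gG$, with $n$ and $M$ as in (\ref{seq}). We claim that the
subobjects $F\subset E$ with $\arg Z'(F)\ge\arg Z'(E)$ have only finitely
many classes in $N(Y')$. For such $F$ we have $0\le c_1(F)\cdot C\le n$ and
$\Ree Z'(F)\le\max\{0,\Ree Z'(E)\}$. Hence $\Ree Z(M')$ is bounded above,
where $M'=h_!F\subset M$. Let $M'_+\subset M_+$ be the largest subobjects of
$M'$ and $M$ lying in $\pP((1/2,1])$. The quotient $M_+/M'_+$ lies in
$\pP((1/2,1])$, so $\Ree Z(M'_+)\ge\Ree Z(M_+)$. Therefore the sum of
$\lvert Z\rvert$ over the HN factors of $M'$ is at most
\begin{align*}
\Imm Z(M)+\Ree Z(M')-2\Ree Z(M_+),
\end{align*}
which is bounded. The support property of $\tau$ now bounds
$\lVert M'\rVert$, and the claim follows.

The claim excludes infinite chains of subobjects of $E$ with increasing
phases. Applied to kernels, it excludes infinite chains of quotients of $E$
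with decreasing phases. So HN filtrations exist
by~\cite[Proposition~2.4]{Bri07}.

\begin{step}
The support property.
\end{step}
Let $E\in\gG$ be semistable. If $n=0$, then $M$ is $\tau$-semistable and we
use the support property of $\tau$. If $n>0$, then $S\subset E$, so $E$ has
phase at least $\psi-1$. Quotients of $M$ pull back to quotients of $E$,
hence $M\in\pP([\psi-1,1])$. Thus $E$ is an extension of copies of $S$ and
of pull-backs of $\tau$-semistable objects, all with phases in $[\psi-1,1]$.
The ratio $\lVert\ast\rVert/\lvert Z'(\ast)\rvert$ is uniformly bounded on
these factors. Their central charges lie in a fixed sector of angle less
than $\pi$, so the ratio is uniformly bounded on $E$ as well.

\begin{step}
Uniqueness, and properties (i)--(iii).
\end{step}
Since $S$ is simple and $h^*\aA$ is closed under subobjects, the stability
condition $(Z',\gG)$ satisfies (\ref{char}) and (ii). Now take any stability
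condition satisfying (\ref{char}), and any admissible $\theta$. The right
side of (i) is contained in the left side, and both are hearts of bounded
t-structures. So they are equal, which proves (i) and uniqueness. For
$x\in C$, the triangles (\ref{tri}) give
$\oO_x\in\langle\oO_C,S,h^*\oO_p\rangle$. For $x\notin C$, we have
$\oO_x=h^*\oO_{h(x)}$. This proves (iii).

\begin{step}
Continuity.
\end{step}
The domain is open because $\phi^+_\tau(\oO_p)$ is continuous in $\tau$. Let
$\sigma_0=\Gl_h(\tau_0,w_0)$, and choose $\theta$ admissible for all
$(\tau,w)$ near $(\tau_0,w_0)$. For such $(\tau,w)$, let
$\sigma'=(Z',\qQ)$ be the local deformation of $\sigma_0$ which has the same
central charge as $\Gl_h(\tau,w)$. It depends continuously on $(\tau,w)$. We
may assume $d(\tau,\tau_0)<1/2$ and $d(\sigma',\sigma_0)<1/2$. By
(\ref{char}) for $\sigma_0$, the heart (i) of $\Gl_h(\tau,w)$ is then
contained in $\qQ((\theta-2,\theta+1])$. After a rotation,
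Lemma~\ref{lem:rigid} gives $\Gl_h(\tau,w)=\sigma'$.
\end{proof}

\subsection{Lifting along a birational morphism}\label{subsec:iter}
Write a birational morphism $f\colon X\to Y$ as
\begin{align}\label{fact}
X=Y_N\stackrel{h_N}{\to}Y_{N-1}\to\cdots\to Y_1\stackrel{h_1}{\to}Y_0=Y,
\end{align}
where $h_j$ blows up a point $p_j$ and has exceptional curve $C_j$. Let
$\wC_j$ be the total transform of $C_j$ on $X$, so that $\oO_{C_j}$ pulls
back to $\oO_{\wC_j}$. We have $\wC_j\cdot\wC_k=-\delta_{jk}$, and the
$\wC_j$ form a basis of the group of $f$-exceptional divisors. Write
$j\prec k$ if $j<k$ and $p_k$ lies over $p_j$. Equivalently, $\wC_j-\wC_k$
is effective and non-zero. The $\wC_j$ are the only effective
$f$-exceptional divisors of square $-1$. Hence this partially ordered set
does not depend on (\ref{fact}).

Consider the open set of $\tau\in\Stab(Y)$ and $w=(w_1,\dots,w_N)$,
$w_j=(m_j,\psi_j)$, such that
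\begin{align}\label{dom}
\psi_k>\phi^+_\tau(\oO_{f(\wC_k)})\ \text{ for all }k,\qquad
\psi_j<\psi_k\ \text{ for }j\prec k .
\end{align}
On this set we define
\begin{align*}
\Gl_f(\tau,w)=\Gl_{h_N}(\cdots\Gl_{h_2}(\Gl_{h_1}(\tau,w_1),w_2)\cdots,w_N)
\in\Stab(X).
\end{align*}
This makes sense. Indeed, by Proposition~\ref{prop:glue} (iii), after $k-1$
steps we have
\begin{align}\label{bound}
\phi^+(\oO_{p_k})\le
\max\big(\{\phi^+_\tau(\oO_{f(\wC_k)})\}\cup\{\psi_j:j\prec k\}\big)<\psi_k .
\end{align}
The map $\Gl_f$ is continuous by Proposition~\ref{prop:glue} (iv). The
central charge of $\Gl_f(\tau,w)$ restricts to that of $\tau$ under $f^*$,
and takes the value $m_je^{i\pi\psi_j}$ on $\oO_{\wC_j}$.

\begin{lem}\label{lem:indep}
If $\phi_\tau^+(\oO_y)\le1$ for all $y\in Y$, then $\Gl_f(\tau,w)$ does not
depend on the factorization (\ref{fact}).
\end{lem}
\begin{proof}
The central charge does not depend on it, and the set of $w$ satisfying
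(\ref{dom}) is convex. By unique lifting, it suffices to treat one $w$. Put
$d_k=1+\#\{j:j\prec k\}$ and $w_k=(1,d_k+1/2)$. By (\ref{bound}), the value
$\theta=d_k$ is admissible at the $k$-th step. Let $\aA$ be the heart of
$\tau$. Shifting Proposition~\ref{prop:glue} (i) by $1-d_k$ at each step, we
find that the heart of $\Gl_f(\tau,w)$ is
\begin{align*}
\langle f^*\aA,\ \oO_{\wC_1}[-d_1],\dots,\oO_{\wC_N}[-d_N]\rangle ,
\end{align*}
which does not involve the factorization.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Construction of $U(Y)$}
Every $\omega\in\NS(X)_{\RR}$ is uniquely of the form
\begin{align*}
\omega=f^*H+\sum_{j=1}^Nt_j\wC_j,\qquad H\in\NS(Y)_{\RR},\quad t_j\in\RR .
\end{align*}
In these coordinates, let
\begin{align*}
A^{\dag}(Y)=\{\omega : H\in A(Y),\ \omega^2>0,\ t_j>0\text{ for all }j,\
t_j<t_k\text{ for }j\prec k\}.
\end{align*}
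This set is open, and it is convex by the Hodge index theorem. It contains
$f^*H+\epsilon\sum_jj\,\wC_j$ for $H$ ample and $\epsilon>0$ small. Since
$\ch(\oO_{\wC_j})=(0,\wC_j,1/2)$, we have
\begin{align*}
Z_\omega\circ f^*=Z_{H,\omega^2/2},\qquad
Z_\omega(\oO_{\wC_j})=-\tfrac12-it_j .
\end{align*}
For $t>0$, define $w(t)=(m(t),\psi(t))$ by
\begin{align*}
m(t)e^{i\pi\psi(t)}=-\tfrac12-it,\qquad 1<\psi(t)<\tfrac32 .
\end{align*}
The function $\psi(t)$ is strictly increasing. Hence (\ref{dom}) holds for
the data in
\begin{align*}
\sigma_Y(\omega)=\Gl_f\big(\tau_{H,\omega^2/2},\,w(t_1),\dots,w(t_N)\big),
\qquad\omega\in A^{\dag}(Y).
\end{align*}
The map $\sigma_Y$ is a continuous section of $\Pi_{\RR}$, and by
Lemma~\ref{lem:indep} it depends only on $f$. Therefore
\begin{align*}
U(Y)=\sigma_Y(A^{\dag}(Y))
\end{align*}
is a non-empty connected open subset of $\Stab(X)_{\RR}$.

\begin{exam}
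Let $N=2$ and $p_2\in C_1$. After the first step $\oO_{C_1}$ has phase
$\psi(t_1)>1$, and it maps non-trivially to $\oO_{p_2}$. So the second step
cannot use the heart with $\theta=1$. It can use any $\theta$ with
$\psi(t_1)\le\theta<\psi(t_2)$. This is the meaning of the inequality
$t_1<t_2$ in the definition of $A^{\dag}(Y)$.
\end{exam}

\subsection{Relations of $U(Y)$ under blow-downs}
Let $h\colon Y'\to Y$ be the blow-up of a point, with exceptional curve $C$.
We write classes on $Y'$ as $\eta=h^*H+tC$. The next proposition connects
the glued stability conditions with those of Theorem~\ref{thm:AB}.

\begin{prop}\label{prop:wall}
There are a class $H_0\in A(Y)$, an open neighborhood $V$ of
$(h^*H_0,H_0^2/2)$ in $\NS(Y')_{\RR}\times\RR_{>0}$, and a continuous map
$\rho\colon V\to\Stab(Y')$ with the following properties. For
$(\eta,\alpha)\in V$, the class $H$ is ample, $\rho(\eta,\alpha)$ has central
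charge $Z_{\eta,\alpha}$, and
\begin{align*}
\rho(\eta,\alpha)=
\begin{cases}
\Gl_h(\tau_{H,\alpha},w(t)) & \text{if } t>0,\\
\tau_{\eta,\alpha} & \text{if }\eta\text{ is ample.}
\end{cases}
\end{align*}
\end{prop}
\begin{proof}
See Subsection~\ref{subsec:wall}.
\end{proof}

Suppose now that $f=h\circ g$ with $g\colon X\to Y'$. By
Lemma~\ref{lem:indep}, we may compute $\sigma_Y$ from a factorization with
$h_1=h$, and $\sigma_{Y'}$ from its remaining steps. Then $\wC_1=g^*C$ and
$g_*\omega=h^*H+t_1C$.

\begin{prop}\label{prop:adj}
The set $\overline{U}(Y)\cap\overline{U}(Y')$ is contained in the real
hypersurface $\Pi_{\RR}^{-1}(\{t_1=0\})$, and it contains a non-empty open
subset of this hypersurface.
\end{prop}
\begin{proof}
The coordinate $t_1=-g_*\omega\cdot C$ is positive on $A^{\dag}(Y)$ and
negative on $A^{\dag}(Y')$. This gives the first assertion.

Let $\Omega\subset\NS(X)_{\RR}$ be the open set defined by
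\begin{align*}
(g_*\omega,\omega^2/2)\in V,\qquad t_j>0\ \ (j\ge2),\qquad
t_j<t_k\ \ (j\ge2,\ j\prec k),
\end{align*}
and let $\Omega_0=\Omega\cap\{t_1=0\}$. The set $\Omega_0$ contains
$f^*H_0+\epsilon\sum_{j\ge2}j\,\wC_j$ for small $\epsilon>0$. If
$\omega_0\in\Omega_0$, then $g_*\omega_0+tC$ is ample for small $t<0$. So
$\rho(g_*\omega_0,\omega_0^2/2)$ is a limit of stability conditions
$\tau_{\eta,\alpha}$, and it satisfies $\phi^+(\oO_x)=1$ for all $x\in Y'$.
As the domain of $\Gl_g$ is open, the formula
\begin{align*}
\sigma(\omega)=\Gl_g\big(\rho(g_*\omega,\omega^2/2),\,w(t_2),\dots,w(t_N)\big)
\end{align*}
defines a continuous section of $\Pi_{\RR}$ on an open neighborhood of
$\Omega_0$.

Take $\omega=\omega_0+t\wC_1$ with $\omega_0\in\Omega_0$ and
$\lvert t\rvert$ small, and apply Proposition~\ref{prop:wall}. For $t>0$ we
get $\omega\in A^{\dag}(Y)$ and $\sigma(\omega)=\sigma_Y(\omega)$. For $t<0$
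we get $\omega\in A^{\dag}(Y')$ and $\sigma(\omega)=\sigma_{Y'}(\omega)$.
Hence both closures contain $\sigma(\Omega_0)$, which is open in the
hypersurface.
\end{proof}

\subsection{Moduli spaces}
It remains to identify the stable objects in the class of a point.

\begin{prop}\label{prop:moduli}
For $\sigma\in U(Y)$, the assignment $y\mapsto f^*\oO_y$ is an open immersion
$Y\to\mM$ with image $\mM^{\sigma}([\oO_x])$.
\end{prop}
\begin{proof}
Apply Proposition~\ref{prop:glue} (ii) at each step of (\ref{fact}). The
objects parameterized by $\mM^{\sigma}([\oO_x])$ are then exactly the $f^*M$,
where $M\in\aA_{H,0}$ is $\tau_{H,\omega^2/2}$-stable with $\ch(M)=(0,0,1)$.
Every $\oO_y$ is such an $M$. Conversely, $H\cdot c_1(M)=0$ forces the sheaf
$\hH^0(M)$ to be zero dimensional. Then $\hH^{-1}(M)$ is torsion free of
rank zero, so it vanishes, and $M\cong\oO_y$ for some $y$.

The structure sheaf of the graph of $f$ is a family over $Y$ with derived
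fibers $f^*\oO_y$. Since $f^*$ is fully faithful, it defines a morphism
$Y\to\mM$ which is injective on closed points, and whose tangent maps
\begin{align*}
f^*\colon\Ext^1(\oO_y,\oO_y)\to\Ext^1(f^*\oO_y,f^*\oO_y)
\end{align*}
are bijective. So the complete local ring of $\mM$ at $f^*\oO_y$ is a
quotient of $\CC[[u,v]]$, and it surjects onto
$\widehat{\oO}_{Y,y}\cong\CC[[u,v]]$. A surjective endomorphism of a
noetherian ring is bijective, so $Y\to\mM$ is \'etale. Being injective on
closed points, it is an open immersion. By the first paragraph, a family of
objects belongs to $\mM^{\sigma}([\oO_x])$ if and only if it maps into this
open subspace.
\end{proof}

\section{Some technical results}\label{sec:tech}

This section proves Proposition~\ref{prop:wall}. Fix a very ample line
bundle $L$ on $Y$, and put
\begin{align*}
H_0=40\,c_1(L),\qquad\delta=\tfrac1{30},\qquad
\tau=\tau_{H_0,H_0^2/2}=\sigma_{H_0,0}.
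\end{align*}
We write $\tau=(Z,\pP)$ and $\aA=\pP((0,1])$.

\subsection{Twisting by a line bundle}
The class $H_0$ is chosen so large that tensoring with $L^{-1}$ hardly
changes phases.

\begin{lem}\label{lem:twist}
For $0\ne M\in D^b(Y)$, we have
$\phi^-_\tau(M\otimes L^{-1})>\phi^-_\tau(M)-\delta$.
\end{lem}
\begin{proof}
For a $\tau$-stable object, put $a=H_0^2\ch_0/2$, $b=H_0\cdot\ch_1$ and
$c=\ch_2$. Then $Z=a-c+ib$, and $b^2\ge4ac$ by Theorem~\ref{thm:AB}. So
$\lvert Z\rvert$ is at least each of $\lvert a-c\rvert$, $\lvert a+c\rvert$
and $\lvert b\rvert$, hence also at least $\lvert a\rvert$. Let $W_\beta$ be
the central charge of $\sigma_{H_0,\beta H_0}$. For
$\lvert\beta\rvert\le1/40$ we obtain
\begin{align*}
\lvert W_\beta-Z\rvert=\lvert\beta b-(\beta^2+2i\beta)a\rvert
\le4\lvert\beta\rvert\lvert Z\rvert\le\tfrac1{10}\lvert Z\rvert .
\end{align*}
Since $1/10<\sin\pi\delta$, Theorem~\ref{thm:def} (ii) and unique lifting
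give $d(\sigma_{H_0,\beta H_0},\tau)<\delta$. For $\beta=-1/40$, the
stability condition $\sigma_{H_0,\beta H_0}$ is the image of $\tau$ under
$\otimes L^{-1}$.
\end{proof}

\subsection{An estimate for stable objects}
For $t\in\RR$, let $Z_t=Z_{h^*H_0+tC,\,H_0^2/2}$. For $t>0$, let
$\sigma_t=\Gl_h(\tau,w(t))$. It has central charge $Z_t$, and its heart is
$\gG=\langle h^*\aA,S\rangle$ by Proposition~\ref{prop:glue} (i) with
$\theta=1$. Given $E\in\gG$, let $M$ and $n$ be as in (\ref{seq}), and put
$K=h_*E$. Applying $h_*$ to (\ref{seq}) gives a triangle
\begin{align*}
K\to M\stackrel{u}{\to}\oO_p^{\oplus n}\to K[1].
\end{align*}
Since $Z(\oO_p)=-1$, we have
\begin{align}\label{ZKM}
Z_t(E)=Z(M)+\frac n2+itn=Z(K)-\frac n2+itn .
\end{align}

\begin{lem}\label{lem:koszul}
Let $t>0$, and let $E\in\gG$ be $\sigma_t$-stable of phase $\phi$, with
$E\not\cong S$. Then $K\in\aA$, and all the HN factors of $K$ have phase at
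least $\phi-\delta$.
\end{lem}
\begin{proof}
The object $\oO_p$ is simple in $\aA$. So if $u$ is not surjective in $\aA$,
there is a non-zero $\lambda\colon\oO_p^{\oplus n}\to\oO_p$ with
$\lambda u=0$. By adjunction, the corresponding projection
$S^{\oplus n}\to S$ extends to $E$. Then $S$ is a direct summand of $E$, a
contradiction. Thus $u$ is surjective and $K\in\aA$.

Quotients of $M$ pull back to quotients of $E$, so $M\in\pP(\ge\phi)$.
Choose two sections of $L$ vanishing at $p$ whose common zero scheme
$\Gamma$ is finite. The ideal sheaf $I$ of $\Gamma$ has the Koszul resolution
\begin{align*}
0\to L^{-2}\to(L^{-1})^{\oplus2}\to I\to0 .
\end{align*}
Hence $M\otimes I\in\langle M\otimes L^{-1},M\otimes L^{-2}[1]\rangle$, and
Lemma~\ref{lem:twist} gives $M\otimes I\in\pP(\ge\phi-\delta)$.

As $\oO_p^{\oplus n}$ is an $\oO_\Gamma$-module, $u$ factors through
$M\to M\otimes\oO_\Gamma$ by adjunction. So $M\otimes I\to M$ lifts to $K$,
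and we get a triangle
\begin{align*}
M\otimes I\to K\to R .
\end{align*}
The first map is an isomorphism away from $\Gamma$. Neither $M\otimes I$ nor
$K$ has cohomology sheaves in positive degrees. So the cohomology sheaves of
$R$ are zero dimensional and sit in degrees $\le0$. Therefore
$R\in\pP(\ge1)$, and $K\in\pP(\ge\phi-\delta)$.
\end{proof}

\begin{lem}\label{lem:est}
Let $t_0=1/100$. Every $\sigma_{t_0}$-stable $E\in\gG$ satisfies
$t_0n\le\frac14\lvert Z_{t_0}(E)\rvert$.
\end{lem}
\begin{proof}
Let $\phi$ be the phase of $E$. If $\phi\le2\delta$, then (\ref{ZKM}) gives
\begin{align*}
t_0n\le\Imm Z_{t_0}(E)\le\sin(2\pi\delta)\lvert Z_{t_0}(E)\rvert
\le\tfrac14\lvert Z_{t_0}(E)\rvert .
\end{align*}
This case includes $E=S$, whose central charge is $1/2+it_0$. If
$\phi>2\delta$, then $K\in\pP([\delta,1])$ by Lemma~\ref{lem:koszul}. Hence
\begin{align*}
\Ree Z(K)\le\cot(\pi\delta)\Imm Z(K)\le10\,\lvert Z_{t_0}(E)\rvert .
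\end{align*}
By (\ref{ZKM}), we get
$n=2(\Ree Z(K)-\Ree Z_{t_0}(E))\le22\,\lvert Z_{t_0}(E)\rvert$.
\end{proof}

\subsection{A characterization of $\tau_{\eta,\alpha}$}
The next lemma will identify what lies on the other side of the wall.

\begin{lem}\label{lem:geom}
Let $\eta\in A(Y')$, $\alpha>0$ and
$\sigma=(Z_{\eta,\alpha},\qQ)\in\Stab(Y')$. Suppose that
$\oO_x\in\qQ((0,2])$ for all $x\in Y'$, and that $\oO_y$ is stable of phase
one for one point $y\in Y'$. Then $\sigma=\tau_{\eta,\alpha}$.
\end{lem}
\begin{proof}
Let $E\not\cong\oO_y$ be $\sigma$-stable with phase in $(0,1]$. By Serre
duality, $\Hom(E,\oO_x[l])$ is dual to $\Hom(\oO_x,E[2-l])$. Comparing
phases, we see that it vanishes unless $-1\le l\le2$. For $x=y$ it vanishes
unless $l=0,1$. So the minimal free complex representing the stalk $E_x$
sits in degrees $[-2,1]$, and in degrees $[-1,0]$ for $x=y$. It follows that
$\hH^{-2}(E)$ is torsion free with zero stalk at $y$, hence zero. It also
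follows that $\hH^1(E)$ is a torsion sheaf.

With respect to $\tau_{\eta,\alpha}$, all sheaves have HN phases in
$(-1,1]$, and torsion sheaves have HN phases in $(0,1]$. So $E$ has HN
phases in $(-1,2]$, and so does $\oO_y$. Now apply Lemma~\ref{lem:rigid}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:wall}}\label{subsec:wall}
\begin{proof}
We construct $\rho$ by deforming $\sigma_{t_0}$, and then check the two
hypotheses of Lemma~\ref{lem:geom}.

\begin{sstep}
Construction of $\rho$.
\end{sstep}
Let $0\le t\le t_0$, and let $E\in\gG$ be $\sigma_{t_0}$-stable. By
(\ref{ZKM}) and Lemma~\ref{lem:est},
\begin{align*}
\lvert Z_t(E)-Z_{t_0}(E)\rvert=(t_0-t)n\le\tfrac14\lvert Z_{t_0}(E)\rvert .
\end{align*}
Since $1/4<\sin(\pi/10)$, the open set $B_{1/10}(\sigma_{t_0})$ contains
$Z_t$ for $0\le t\le t_0$. Let $s$ be the section over this set given by
Theorem~\ref{thm:def} (ii). Unique lifting gives $s(Z_t)=\sigma_t$ for
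$0<t\le t_0$. Put $\sigma_0=s(Z_0)$, so that $\sigma_t\to\sigma_0$ as
$t\to+0$.

Choose a convex open neighborhood $V$ of $(h^*H_0,H_0^2/2)$ on which $H$ is
ample and $Z_{\eta,\alpha}\in B_{1/10}(\sigma_{t_0})$. Define
$\rho(\eta,\alpha)=s(Z_{\eta,\alpha})$. The set $V\cap\{t>0\}$ is connected,
and it contains $(h^*H_0+tC,H_0^2/2)$ for small $t>0$. By unique lifting,
$\rho(\eta,\alpha)=\Gl_h(\tau_{H,\alpha},w(t))$ on all of $V\cap\{t>0\}$.

\begin{sstep}
For every $\rho(\eta,\alpha)$, each $\oO_x$ has HN phases in $(0,2)$.
\end{sstep}
As $d(\rho(\eta,\alpha),\sigma_{t_0})<1/10$, it suffices to show that the
$\sigma_{t_0}$-phases of $\oO_x$ lie in $(1/2,3/2)$. For $x\notin C$, the
object $\oO_x=h^*\oO_{h(x)}$ is stable of phase one. The first triangle in
(\ref{tri}) is a non-split extension of two simple objects of $\gG$, so $S$
is the only non-zero proper subobject of $\oO_C(-1)[1]$. These two objects
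have central charges $1/2+it_0$ and $-1/2+it_0$ respectively. Hence
$\oO_C(-1)[1]$ is stable with phase in $(1/2,1)$. Since $\oO_C$ has phase
$\psi(t_0)\in(1,3/2)$, the second triangle in (\ref{tri}) settles the case
$x\in C$.

\begin{sstep}
For $y\in Y'\setminus C$, the object $\oO_y$ is $\sigma_0$-stable.
\end{sstep}
It is $\sigma_t$-stable of phase one for $t>0$, hence $\sigma_0$-semistable
of phase one. Let $Q$ be a $\sigma_0$-stable quotient of $\oO_y$ of phase
one, and suppose $Q\not\cong\oO_y$. For small $t>0$, the object $Q$ is
$\sigma_t$-stable with phase close to one. This phase is greater than one,
because $\Hom(\oO_y,Q)\ne0$. So $E=Q[-1]$ is a $\sigma_t$-stable object of
$\gG$. We have $E\not\cong S$, since $\Hom(\oO_y,\oO_C)=0$. By
Lemma~\ref{lem:koszul}, both $K$ and $M$ lie in $\aA$. By (\ref{ZKM}),
\begin{align*}
Z_0(E)=\tfrac12\big(Z(K)+Z(M)\big),
\end{align*}
which cannot be a positive real number. But $Z_0(E)=-Z_0(Q)>0$. This
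contradiction shows that $\oO_y\cong Q$ is stable.

\begin{sstep}
Conclusion.
\end{sstep}
Fix $y\notin C$. Since stability is open, we may shrink $V$ so that $\oO_y$
is stable for every $\rho(\eta,\alpha)$. Its central charge is $-1$, so its
phase is one by Step~2. If $\eta$ is ample, Step~2 and
Lemma~\ref{lem:geom} now give $\rho(\eta,\alpha)=\tau_{\eta,\alpha}$. This
proves Proposition~\ref{prop:wall}, and with it Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{Tod14}

\bibitem[AB]{AB}
D.~Arcara and A.~Bertram, \emph{Bridgeland-stable moduli spaces for
$K$-trivial surfaces}, J. Eur. Math. Soc. \textbf{15} (2013), 1--38.

\bibitem[Bay]{Bay}
A.~Bayer, \emph{A short proof of the deformation property of Bridgeland
stability conditions}, Math. Ann. \textbf{375} (2019), 1597--1613.

\bibitem[BM]{BM}
A.~Bayer and E.~Macr\`i, \emph{The space of stability conditions on the local
projective plane}, Duke Math. J. \textbf{160} (2011), 263--322.

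\bibitem[BeMa]{BeMa}
A.~Bertram and C.~Martinez, \emph{Change of polarization for moduli of
sheaves on surfaces as Bridgeland wall-crossing}, arXiv:1505.07091.

\bibitem[Bri07]{Bri07}
T.~Bridgeland, \emph{Stability conditions on triangulated categories},
Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Bri08]{Bri08}
T.~Bridgeland, \emph{Stability conditions on $K3$ surfaces},
Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[CP]{CP}
J.~Collins and A.~Polishchuk, \emph{Gluing stability conditions},
Adv. Theor. Math. Phys. \textbf{14} (2010), 563--607.

\bibitem[EH]{EH}
C.~Evangelatos and F.~Haiden, \emph{Gluing abelian categories and stability
conditions}, arXiv:2608.21201.

\bibitem[FLZ]{FLZ}
L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite
Albanese morphisms}, Trans. Amer. Math. Soc. \textbf{375} (2022), 5669--5690.

\bibitem[Ina]{Ina}
M.~Inaba, \emph{Toward a definition of moduli of complexes of coherent
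sheaves on a projective scheme}, J. Math. Kyoto Univ. \textbf{42} (2002),
317--329.

\bibitem[Kar]{Kar}
T.~Karube, \emph{The noncommutative MMP for blowup surfaces},
arXiv:2410.18446.

\bibitem[Li]{Li}
C.~Li, \emph{A remark on stability conditions on smooth projective
varieties}, arXiv:2601.22994.

\bibitem[MS]{MS}
E.~Macr\`i and B.~Schmidt, \emph{Lectures on Bridgeland stability}, Moduli of
curves, Lect. Notes Unione Mat. Ital. \textbf{21}, Springer, 2017, 139--211.

\bibitem[Orl]{Orl}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived
categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41}
(1993), 133--141.

\bibitem[Tod13]{Tod13}
Y.~Toda, \emph{Stability conditions and extremal contractions},
Math. Ann. \textbf{357} (2013), 631--685.

\bibitem[Tod14]{Tod14}
Y.~Toda, \emph{Stability conditions and birational geometry of projective
surfaces}, Compos. Math. \textbf{150} (2014), 1755--1788; arXiv:1205.3602.

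\bibitem[TX]{TX}
R.~Tramel and B.~Xia, \emph{Bridgeland stability conditions on surfaces with
curves of negative self-intersection}, arXiv:1702.06252.

\bibitem[Vil]{Vil}
N.~Vilches, \emph{Stability conditions on surfaces and contractions of
curves}, arXiv:2508.07019.

\end{thebibliography}

\end{document}
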